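\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bL}{\bar\Lambda}

\title{An Accelerated Randomized Block Proximal Gradient Method with Line Search for Unknown Block Lipschitz Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We propose an accelerated randomized block proximal gradient method with line search (ABLS) for minimizing the sum of a smooth convex function and a convex function that is separable over $n$ blocks. The method does not know the block Lipschitz constants $L_1,\ldots,L_n$. It estimates them by backtracking, one block at a time. Besides the block to be updated, each iteration tests a second block, drawn so that a wrong estimate is likely to be found whenever it does harm. For smooth problems we prove the rate $O(\Lambda n^2\|x^0-x^*\|_L^2/k^2)$, where $\Lambda$ is logarithmic in the error of the initial estimates. Apart from $\Lambda$, this is the rate of accelerated coordinate descent with known constants. An iteration needs two partial gradients and logarithmically many function values, and no bounded domain is assumed. For composite problems, a restarted version attains the accelerated sublinear rate in terms of the level set radius, and the accelerated linear rate under quadratic growth, both up to logarithmic factors. Finally, we give a second method for smooth problems that also learns the sampling probabilities. Using exact one-dimensional searches, it matches the iteration bounds of accelerated coordinate descent with nonuniform sampling up to an absolute constant and an additive term $n\Lambda$.
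\end{abstract}

\section{Introduction}\label{intro}

Randomized block coordinate methods are a standard choice when a full gradient costs much more than one of its blocks. They apply to problems of the form
\begin{equation}\label{prob}
F^*=\min_{x\in\R^N}\{F(x):=f(x)+\Psi(x)\},\qquad \Psi(x)=\sum_{i=1}^n\Psi_i(x_i),
\end{equation}
where $x$ is partitioned into $n\ge2$ blocks $x_i\in\R^{N_i}$. The basic method \cite{Ne12,RT} draws a block $i$ and adds to $x_i$ the solution of
\[
\min_s\Big\{\nabla_if(x)^Ts+\frac{L_i}{2}\|s\|^2+\Psi_i(x_i+s)\Big\},
\]
where $L_i$ is the Lipschitz constant of the partial gradient $\nabla_if$ along block $i$.

Accelerated versions were introduced by Nesterov \cite{Ne12} and made efficient by Lee and Sidford \cite{LS}. For a positive vector $\theta\in\R^n$ and $\beta\in[0,1]$, write $\|x\|_\theta^2=\sum_i\theta_i\|x_i\|^2$ and $S_\beta(\theta)=\sum_i\theta_i^{(1-\beta)/2}$, and take powers of $\theta$ entrywise. The standard bounds on the number of iterations needed to reach expected error $\epsilon$ are
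\begin{equation}\label{known}
O\bigg(n\sqrt{\frac{F(x^0)-F^*+\|x^0-x^*\|_L^2}{\epsilon}}\bigg),\qquad
O\bigg(\frac{n}{\sqrt\mu}\log\frac1\epsilon\bigg),\qquad
O\bigg(\frac{S_\beta(L)\|x^0-x^*\|_{L^\beta}}{\sqrt\epsilon}\bigg).
\end{equation}
The first is due to Fercoq and Richt\'arik \cite{FR}. The second holds when $F$ is strongly convex \cite{LLX}, or grows quadratically \cite{FQ}, with modulus $\mu$ in the norm $\|\cdot\|_L$. The third holds for $\Psi=0$ and uses nonuniform sampling \cite{AQRY,NS}.

All these methods take the $L_i$ as input. In practice the constants may be unknown, or known only through loose upper bounds. Backtracking removes this need for accelerated full gradient methods \cite{BT,Ne13}. It also does so for nonaccelerated block methods, as shown by Nesterov \cite{Ne12} and by Lu and Xiao \cite{LX}; see also \cite{PT}. The question studied here is whether blockwise backtracking can be combined with acceleration so as to retain \eqref{known}.

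To our knowledge this question has remained open. The closest result is by Ivanova et al.\ \cite{Iv}, who note the absence of a fully adaptive accelerated coordinate method. They place Nesterov's nonaccelerated adaptive method inside a proximal point scheme. For $\Psi=0$, and given bounds $L_d\le\bar L\le L_u$ on the mean $\bar L$ of the $L_i$, their complexity is
\begin{equation}\label{catalyst}
\tilde O\bigg(\max\Big\{\sqrt{L_u/\bar L},\sqrt{\bar L/L_d}\Big\}\,\frac{n\sqrt{\bar L}\,\|x^0-x^*\|}{\sqrt\epsilon}\bigg).
\end{equation}
They credit Fercoq and Richt\'arik with an earlier approach in which the estimates increase along the run. More recent accelerated coordinate methods \cite{Lo,Po} let the curvature depend on the optimality gap, but through known constants. In \cite{Po}, a variant that adapts by testing the sampled coordinate is much faster in experiments than the analyzed method, and it is presented as a heuristic. Multidimensional backtracking \cite{Ku} also searches for coordinatewise stepsizes, but it uses full gradients and is not accelerated.

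The difficulty is that the estimates $\theta_i$ define the norm of the analysis. The usual potential contains $\|z^k-x^*\|_\theta^2$, where $z^k$ is an auxiliary sequence. Raising $\theta_i$ adds a possibly large multiple of $\|z_i^k-x_i^*\|^2$, which the usual argument does not control. Discarding the steps at which an estimate fails biases the sampled gradient, and the bias can persist until the offending block is drawn, which takes $n$ iterations on average. Restarting at every failure may require $n$ or more restarts.

Our starting point is the device by which Lu and Xiao \cite{LX} analyze their line search. They consider the outcome that it \emph{would} have on every block, drawn or not, and use the fact that these outcomes are determined by the past. In our setting this splits the blocks, before any draw, into those whose estimate would pass the test and those whose estimate would fail. The same split can therefore be examined by a second, independent draw from another distribution. We call this draw a \emph{probe}, and design it so that its probability of hitting a failing block controls the bias. Each hit doubles an estimate. Hence there are few hits, and the total bias is small.

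The following assumption is in force throughout.

\begin{assumption}\label{ass}
The function $f$ is convex and differentiable on $\R^N$, each $\Psi_i$ is proper, closed and convex, and the solution set $X^*$ of \eqref{prob} is nonempty. With $U_i$ denoting the embedding of block $i$ into $\R^N$,
\[
\|\nabla_if(x+U_ih)-\nabla_if(x)\|\le L_i\|h\|\qquad\forall x\in\R^N,\ h\in\R^{N_i},\ i=1,\ldots,n.
\]
The methods are given only initial estimates $0<\theta_i^0\le L_i$.
\end{assumption}

Any nonzero difference quotient of $\nabla_if$ along block $i$ is such an estimate. Arbitrary positive guesses are also covered, with $L_i$ replaced by $\max\{L_i,\theta_i^0\}$. We measure the quality of the estimates by
\begin{equation}\label{kappa}
\kappa=\frac1n\sum_{i=1}^n\frac{L_i}{\theta_i^0},\qquad \Lambda=\log_2(2\kappa),\qquad \bL=\log_2(2n\kappa).
\end{equation}
These numbers appear only in the analysis.

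We answer the question affirmatively, up to logarithmic factors. For $\Psi=0$, our ABLS method reaches expected error $\epsilon$ in $O(n\sqrt\Lambda\,\|x^0-x^*\|_L/\sqrt\epsilon)$ iterations (Theorem \ref{smooth}). For general $\Psi$, a restarted version gives the first two bounds in \eqref{known} up to logarithms, with the level set radius in place of $\|x^0-x^*\|_L$ and without knowledge of $\mu$ (Theorem \ref{restart}). An iteration uses two partial gradients and $O(\bL)$ function values, and backtracking adds $O(n\Lambda)$ function values per run. A second method, which uses exact searches on segments, attains the third bound in \eqref{known} with only $n\Lambda$ additional iterations (Theorem \ref{nonuniform}).

These results improve on \eqref{catalyst} in three ways. The dependence on the initial guesses is logarithmic rather than polynomial. The quantity $\|x^0-x^*\|_L$ is unchanged when a block is rescaled, whereas $\sqrt{\bar L}\|x^0-x^*\|$ can become arbitrarily large. In the Euclidean norm, $n\sqrt{\bar L}$ is replaced by $\sum_i\sqrt{L_i}$, which is smaller by a factor of up to $\sqrt n$. On the other hand, our probes evaluate $f$ along directions that involve many blocks. For ABLS this is cheap on the dense problems considered in \cite{NS}, but it need not be cheap on very sparse problems.

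Section \ref{method} presents ABLS and its rate for smooth problems, and Section \ref{composite} treats composite problems. Section \ref{sampling} gives the second method. Section \ref{impl} shows how to run ABLS with function values and bounds its arithmetic cost.

We close the introduction with notation and four elementary facts. We write $t^+=\max\{t,0\}$, and $\dist_L$ for distance in the norm $\|\cdot\|_L$. The symbol $\E_k$ denotes expectation conditional on all draws made before iteration $k$. Assumption \ref{ass} gives
\begin{equation}\label{block}
f(x+U_ih)\le f(x)+\nabla_if(x)^Th+\frac{L_i}2\|h\|^2 .
\end{equation}
For $h\in\R^N$, write $x+h=\sum_i\lambda_i(x+U_ih_i/\lambda_i)$ with $\lambda_i=L_i/(n\kappa\theta_i^0)$. Convexity and \eqref{block} then yield
\begin{equation}\label{global}
f(x+h)\le f(x)+\nabla f(x)^Th+\frac{n\kappa}2\|h\|_{\theta^0}^2 .
\end{equation}
If $\varphi$ is convex and $w$ minimizes $\varphi(s)+\frac H2\|s-v\|^2$, then for all $u$,
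\begin{equation}\label{three}
\varphi(w)+\frac H2\|w-v\|^2+\frac H2\|u-w\|^2\le\varphi(u)+\frac H2\|u-v\|^2 .
\end{equation}
Finally, for $0<H\le H'$ and any inner product norm, expanding the squares gives
\begin{equation}\label{shrink}
\frac{H'}2\Big\|u-\frac H{H'}z\Big\|^2=\frac H2\|u-z\|^2+\frac{H'-H}2\|u\|^2-\frac{H(H'-H)}{2H'}\|z\|^2 .
\end{equation}

\section{Accelerated block proximal gradient method with line search}\label{method}

This section states the method and proves its basic estimate. To shorten the formulas, we move the origin to the starting point $x^0\in\dom(F)$ and subtract a constant from each $\Psi_i$. Thus
\[
x^0=0,\qquad \Psi_i(0)=0\quad(i=1,\ldots,n).
\]
The method uses deterministic parameters $A_0\ge0$ and $\alpha_k>0$ such that
\begin{equation}\label{param}
A_{k+1}=A_k+\frac{\alpha_k}n,\qquad \alpha_k^2\le A_{k+1}.
\end{equation}
Within iteration $k$ we abbreviate $x^k,z^k,\theta^k,\gamma_k,\alpha_k$ to $x,z,\theta,\gamma,\alpha$. For $t\in[0,1]$ we define
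\begin{gather*}
m_i=\theta_i\|z_i\|^2,\qquad m=\sum_im_i,\qquad y(t)=\frac{A_kx+t(\alpha/n)z}{A_{k+1}},\\
c_i(t)=\alpha\big[\nabla_if(y(t))^Tz_i+\Psi_i(z_i)\big],\qquad c(t)=\sum_ic_i(t).
\end{gather*}
A sum of the $c_i(t)$ over any set of blocks involves a single directional derivative of $f$. We treat these derivatives as exact until Section \ref{impl}, where they are replaced by function values. The full gradient is never computed.

\bigskip\noindent
{\bf Accelerated block proximal gradient method with line search (ABLS)}\\[4pt]
Set $z^0=x^0=0$ and $\gamma_0=8$. For $k=0,1,\ldots$ do the following.
\begin{itemize}
\item[1)] \emph{Damping.} If $c(1)\le m$, take $t=1$. Otherwise, if $c(0)\ge0$, take $t=0$. Otherwise bisect $[0,1]$, keeping $c<0$ at the left end and $c>m$ at the right end, until a midpoint $t$ satisfies $0\le c(t)\le m$. Write
\[
y=y(t),\qquad g=\nabla f(y),\qquad b_i=c_i(t)+m_i,\qquad P_j=b_1+\cdots+b_j,\qquad P_0=0 .
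\]
\item[2)] \emph{Probe.} If $P_n>0$, draw $\zeta$ uniformly from $[0,P_n)$. Bisect the index range $\{0,\ldots,n\}$, keeping $P\le\zeta$ at the left end and $P>\zeta$ at the right end. This gives an index $j=j_k$ with $P_{j-1}\le\zeta<P_j$.
\item[3)] \emph{Block step.} Independently draw $i=i_k$ uniformly from $\{1,\ldots,n\}$. For $r=0,1,\ldots$
\begin{itemize}
\item[3a)] Let $\vartheta=2^r\theta_i$. Let $v=z_i$ if $r=0$, and $v=0$ otherwise. Let $\sigma=1$ if $r=0$ and $b_i\ge0$, and $\sigma=0$ otherwise. Compute
\begin{equation}\label{prox}
w=\arg\min_s\Big\{\alpha\big[g_i^Ts+\Psi_i(s)\big]+\frac{\gamma\vartheta}2\|s-v\|^2\Big\},
\end{equation}
and set $d=w-\sigma z_i$ and $h=\alpha d/A_{k+1}$.
\item[3b)] Leave the loop if
\begin{equation}\label{test}
f(y+U_ih)\le f(y)+g_i^Th+\frac\vartheta2\|h\|^2 .
\end{equation}
\end{itemize}
Set $x^{k+1}=y+U_ih$. Let $\hat z$ and $\hat\theta$ be $z$ and $\theta$ with their $i$th entries replaced by $w$ and $\vartheta$.
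\item[4)] \emph{Alarm.} An alarm occurs if an index $j$ was drawn in step 2) and the trial $r=0$ of step 3), applied to block $j$ with the same $y,z,\theta,\gamma$, violates \eqref{test}. Set $\gamma_{k+1}=\gamma+16/n$ if there is an alarm, and $\gamma_{k+1}=\gamma$ otherwise. Set
\[
z^{k+1}=\frac{\gamma}{\gamma_{k+1}}\hat z,\qquad \theta^{k+1}=\hat\theta .
\]
If there is an alarm and $j\ne i$, also reset $z_j^{k+1}=0$ and $\theta_j^{k+1}=2\theta_j$.
\end{itemize}
\noindent{\bf end}

\begin{remark}
An iteration with $t=1$, $r=0$, $\sigma=1$ and no alarm has the form of an iteration of \cite{FR}. Moving $z$ toward $x^0$ when the metric grows corresponds to increasing the regularizer in dual averaging \cite{Ne09}. The numbers $b_i$ may be negative, so $P_j$ need not be monotone in $j$. The bisection in step 2) does not require monotonicity.
\end{remark}

Following \cite{LX}, we consider the first trial of the line search on all blocks at once. Define
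\[
G_k=\{i:\ \text{the trial $r=0$ for block $i$ satisfies \eqref{test}}\}.
\]
Step 1) involves no draw, so $t$, $y$, $g$, the $b_i$ and $G_k$ are all determined by the past. An alarm is the event that the probe returns a block outside $G_k$. Given the past, this event is independent of $i_k$. We denote its conditional probability by $\rho_k$.

We first check that the inner loops are finite and count the work that they do.

\begin{lemma}\label{loops}
The following statements hold for every run of ABLS.
\begin{itemize}
\item[(i)] We have $\theta_i^0\le\theta_i^k<2L_i$ and $8\le\gamma_k\le8+16\Lambda\le24\Lambda$. Each estimate is doubled at most $\bL$ times, and there are at most $n\Lambda$ doublings in total.
\item[(ii)] Step 1) evaluates $c$ at most $\Lambda+2$ times.
\item[(iii)] The first $k$ iterations use at most $2k$ partial gradients, $2k+n\Lambda$ subproblems \eqref{prox}, $3k+n\Lambda$ values of $f$, and $(\bL+3)k$ directional derivatives.
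\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{block}, the test \eqref{test} can fail only if $\vartheta<L_i$. An estimate is doubled only after a failure, so it stays below $2L_i$. Hence block $i$ has at most $\log_2(2L_i/\theta_i^0)\le\bL$ doublings. By concavity of the logarithm, these numbers sum to at most $n\Lambda$. At each alarm $\theta_j$ is doubled, in step 3) if $j=i$ and in step 4) otherwise. So there are at most $n\Lambda$ alarms, which gives the bound on $\gamma_k$.

(ii) Adding \eqref{global} to the same inequality with the two points exchanged gives
$(\nabla f(x+h)-\nabla f(x))^Th\le n\kappa\|h\|_{\theta^0}^2$.
For $t<t'$, apply this to $y(t')-y(t)=(t'-t)\alpha z/(nA_{k+1})$. Since $\|z\|_{\theta^0}^2\le m$, we get
\[
c(t')-c(t)\le\frac{\alpha^2}{A_{k+1}}\kappa m(t'-t)\le\kappa m(t'-t).
\]
Every interval $[t,t']$ that is bisected has $c(t')-c(t)>m$, so its length exceeds $1/\kappa$. The $p$th such interval has length $2^{1-p}$, and therefore $p<\Lambda$. The two endpoint evaluations complete the count.

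(iii) An iteration uses $g_i$, $g_j$, $f(y)$, one trial for each of $i$ and $j$, and one more trial for each doubling in step 3). Step 2) uses at most $\lceil\log_2n\rceil$ directional derivatives, because $P_n=c(t)+m$ is already known. Now apply (i) and (ii).
\end{proof}

For fixed $k$, the iterates and the values $\Psi_i(z_i^k)$ and $\Psi_i(w)$ are bounded by a deterministic constant. This follows by induction from Lemma \ref{loops} (i), since $\nabla f$ is continuous, $\Psi_i$ has an affine minorant, and $s=0$ is feasible in \eqref{prox}. So all expectations below exist.

The next lemma is the reason for steps 1) and 2). Its left-hand side will turn out to bound the error caused by the blocks outside $G_k$. The right-hand side does not depend on how badly their estimates fail.

\begin{lemma}\label{probe}
At every iteration,
\begin{equation}\label{key}
t\,c(t)+m-\sum_{i\in G_k}b_i^+\le2\rho_km .
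\end{equation}
\end{lemma}

\begin{proof}
Suppose that $P_n>0$. The probe can return $j$ only if $\zeta\in[P_{j-1},P_j)$, and this event has probability at most $b_j^+/P_n$. Summing over $j\in G_k$ gives
\begin{equation}\label{mass}
\sum_{i\in G_k}b_i^+\ge(1-\rho_k)P_n^+ .
\end{equation}
This inequality is trivial when $P_n\le0$.

If $t=0$, then $c(t)\ge0$ and so $P_n\ge m$. By \eqref{mass}, the left-hand side of \eqref{key} is at most $\rho_km$. If $t>0$, then step 1) ensures that $c(t)\le m$, and that either $t=1$ or $c(t)\ge0$. Thus $t\,c(t)+m\le P_n\le2m$. By \eqref{mass}, the left-hand side of \eqref{key} is at most $\rho_kP_n^+\le2\rho_km$.
\end{proof}

\subsection{Expected decrease of a potential}

We now show that the shrinking of $z$ at an alarm pays for the right-hand side of \eqref{key}. To keep track of the nonsmooth term, let $\psi_0=0$ and
\begin{equation}\label{psi}
\psi_{k+1}=\psi_k+t\frac\alpha n\Psi(z)+\alpha\big[\Psi_i(w)-\sigma\Psi_i(z_i)\big],
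\end{equation}
where $i=i_k$, and $w$ and $\sigma$ belong to the accepted trial. Fix $u\in X^*$ and define
\[
\Phi_k=A_k\big(f(x^k)-F^*\big)+\psi_k,\qquad
V_k=\Phi_k+\frac{\gamma_k}2\|u-z^k\|_{\theta^k}^2-\gamma_k\|u\|_{\theta^k}^2 .
\]

\begin{lemma}\label{potential}
For all $k\ge0$ we have $\E_k[V_{k+1}]\le V_k$. Consequently,
\begin{equation}\label{main}
\E[\Phi_k]\le A_0\big(F(x^0)-F^*\big)+48\Lambda\,\dist_L(x^0,X^*)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_i(s)=\alpha[g_i^Ts+\Psi_i(s)]$, so that $\varphi_i(z_i)=c_i(t)=b_i-m_i$. Let
\[
Q=\frac1n\Big[t\,c(t)-\sum_i\varphi_i(u_i)\Big].
\]
We use the gradient inequality at $y$ with weight $A_k$ for the point $x$ and with weight $\alpha/n$ for the point $u$. Since $A_{k+1}y=A_kx+t(\alpha/n)z$, this gives
\[
A_{k+1}f(y)\le A_kf(x)+\frac\alpha nf(u)+\frac\alpha ng^T(tz-u).
\]
By \eqref{test} and \eqref{param},
\[
A_{k+1}f(x^{k+1})\le A_{k+1}f(y)+\alpha g_i^Td+\frac\vartheta2\|d\|^2 .
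\]
Combining these inequalities with \eqref{psi} and $F^*=f(u)+\Psi(u)$, we obtain
\begin{equation}\label{Phi}
\Phi_{k+1}-\Phi_k\le Q+\varphi_i(w)-\sigma\varphi_i(z_i)+\frac\vartheta2\|d\|^2 .
\end{equation}
Let $\hat V=\Phi_{k+1}+\frac\gamma2\|u-\hat z\|_{\hat\theta}^2-\gamma\|u\|_{\hat\theta}^2$ be the potential after step 3). We bound it separately for the two kinds of blocks.

Case (i): $i\in G_k$. Then $\vartheta=\theta_i$ and $v=z_i$. By \eqref{Phi} and \eqref{three},
\[
\hat V-V_k\le Q+\varphi_i(u_i)+\Big[-\sigma\varphi_i(z_i)+\frac{\theta_i}2\|d\|^2-\frac{\gamma\theta_i}2\|w-z_i\|^2\Big].
\]
If $b_i\ge0$, then $\sigma=1$ and $d=w-z_i$, so the bracket is at most $m_i-b_i$. If $b_i<0$, then $\sigma=0$ and $d=w$. Since $\frac{\theta_i}2\|w\|^2\le\theta_i\|w-z_i\|^2+m_i$ and $\gamma\ge2$, the bracket is then at most $m_i$. In both situations,
\[
\hat V-V_k\le Q+\varphi_i(u_i)+m_i-b_i^+ .
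\]

Case (ii): $i\notin G_k$. Then $\vartheta\ge2\theta_i$, $v=0$, $\sigma=0$ and $d=w$. We use \eqref{Phi} and \eqref{three} again, and drop the term $-\frac{\gamma\theta_i}2\|u_i-z_i\|^2$. This gives
\[
\hat V-V_k\le Q+\varphi_i(u_i)+\frac{\gamma\vartheta}2\|u_i\|^2-\gamma(\vartheta-\theta_i)\|u_i\|^2\le Q+\varphi_i(u_i).
\]

The set $G_k$ is determined by the past and $i$ is uniform. So the terms $\varphi_i(u_i)$ cancel when we average over $i$, and Lemma \ref{probe} yields
\begin{equation}\label{loss}
\E_k[\hat V]-V_k\le\frac1n\Big[t\,c(t)+\sum_{i\in G_k}(m_i-b_i^+)\Big]\le\frac{2\rho_km}n .
\end{equation}

It remains to account for step 4). Without an alarm, $V_{k+1}=\hat V$. Suppose that there is an alarm, and let $\eta=16/n$. By \eqref{shrink}, replacing $(\gamma,\hat z)$ with $(\gamma+\eta,\gamma\hat z/(\gamma+\eta))$ changes the potential by
\[
-\frac\eta2\|u\|_{\hat\theta}^2-\frac{\gamma\eta}{2(\gamma+\eta)}\|\hat z\|_{\hat\theta}^2 .
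\]
If block $j$ is then reset, its contribution to the last two terms of the potential goes from at least $-\gamma_{k+1}\theta_j\|u_j\|^2$ to exactly that value. So the reset does not increase the potential. Since $\gamma\ge8$ and $n\ge2$,
\[
\frac{\gamma\eta}{\gamma+\eta}\ge\frac{16}{n+2}\ge\frac4{n-1}.
\]
Also $\|\hat z\|_{\hat\theta}^2\ge m-m_i$. Hence an alarm gives $V_{k+1}-\hat V\le-2(m-m_i)/(n-1)$. The alarm is conditionally independent of $i$, and $\E_k[m-m_i]=(n-1)m/n$. Therefore
\[
\E_k[V_{k+1}-\hat V]\le-\frac{2\rho_km}n .
\]
Adding this to \eqref{loss} proves the first claim.

For the second claim, note that $V_0\le A_0(F(x^0)-F^*)$. By Lemma \ref{loops} (i),
\[
\Phi_k\le V_k+\gamma_k\|u\|_{\theta^k}^2\le V_k+48\Lambda\|u\|_L^2 .
\]
Now take expectations, with $u$ the point of $X^*$ nearest to $x^0=0$ in the norm $\|\cdot\|_L$.
\end{proof}

\subsection{Convergence rate for smooth problems}

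When $\Psi=0$, Lemma \ref{potential} gives our first main result directly.

\begin{theorem}\label{smooth}
Suppose that $\Psi=0$, and run ABLS with $A_0=0$ and $\alpha_k=(k+1)/(2n)$. Then
\[
\E[f(x^k)]-F^*\le\frac{192\,\Lambda\,n^2\,\dist_L(x^0,X^*)^2}{k(k+1)}\qquad\forall k\ge1 .
\]
\end{theorem}

\begin{proof}
Here $A_k=k(k+1)/(4n^2)$, so \eqref{param} holds. Since $\psi_k=0$, the claim is \eqref{main} divided by $A_k$.
\end{proof}

\begin{remark}
The same proof gives $\E[f(x^k)]-F^*\le\E[\gamma_k\|x^0-x^*\|_{\theta^k}^2]/A_k$ for every $x^*\in X^*$. So the rate is governed by the curvature that the tests actually meet, which can be far below the global constants.
\end{remark}

\section{Convergence analysis for composite problems}\label{composite}

We now allow general $\Psi$. The points $x^k$ may then leave $\dom(\Psi)$. This does not affect the method, which evaluates only $f$ at such points. Feasibility is restored at the end by moving part of the way back to the starting point.

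For an integer $T\ge1$, a \emph{stage of length $T$} from $x^0$ is defined as follows. Run $K=nT$ iterations of ABLS with $A_0=T^2$ and $\alpha_k=T$. These parameters satisfy \eqref{param}, and $A_K=2T^2$. Let $\nu_i$ be the number of iterations with $i_k=i$, let $\nu=\max_i\nu_i$, and set
\[
\bar x=x^0+\frac{2T}{2T+\nu}(x^K-x^0).
\]
The output $x^+$ of the stage is whichever of $\bar x$ and $x^0$ has the smaller value of $F$.

The next lemma shows that a stage reduces the error by a constant factor, up to a term of order $1/T^2$. Its proof writes the iterate as a combination of the points $z^k$, a technique due to Fercoq and Richt\'arik \cite{FR}.

\begin{lemma}\label{stage}
If $T\ge3\bL$, then
\[
\E[F(x^+)]-F^*\le\frac56\big(F(x^0)-F^*\big)+\frac{10\Lambda\,\dist_L(x^0,X^*)^2}{T^2}.
\]
\end{lemma}

\begin{proof}
As before, let $x^0=0$ and $\Psi_i(0)=0$. We construct nonnegative measures $\pi_i^k$ with finite support in $\dom(\Psi_i)$ such that
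\begin{equation}\label{repr}
A_kx_i^k=Tz_i^k+\int s\,d\pi_i^k(s)\quad\forall i,\qquad
\psi_k\ge\sum_i\Big[T\Psi_i(z_i^k)+\int\Psi_i\,d\pi_i^k\Big].
\end{equation}
Start with $\pi_i^0=0$. Step 3) gives
\[
A_{k+1}x^{k+1}=A_kx^k+t\frac Tnz^k+TU_{i_k}(w-\sigma z_{i_k}^k).
\]
For each block $i$, add the mass $tT/n$ at $z_i^k$. For $i=i_k$, add the further mass $T(1-\sigma)$ at $z_i^k$. By \eqref{psi}, the relations \eqref{repr} then hold at $k+1$ with $\hat z$ in place of $z^{k+1}$.

Each operation in step 4) replaces the current value $s$ of a block by $\lambda s$ for some $\lambda\in[0,1]$. When this happens, add the mass $T(1-\lambda)$ at $s$. The equality in \eqref{repr} is preserved. So is the inequality, because $\Psi_i(\lambda s)\le\lambda\Psi_i(s)$.

We next bound the total mass. Block $i$ is reset at most $\bL$ times. For the rescalings, Lemma \ref{loops} (i) gives
\[
\sum_{k<K}\Big(1-\frac{\gamma_k}{\gamma_{k+1}}\Big)\le\ln\frac{\gamma_K}{\gamma_0}\le\ln(1+2\Lambda)\le2\Lambda .
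\]
Since $\bL\ge\Lambda+1$, we have $1+\bL+2\Lambda\le3\bL\le T$. Hence
\[
T+\int d\pi_i^K\le T^2+T\nu+T(1+\bL+2\Lambda)\le D:=2T^2+T\nu .
\]
Note that $\bar x=A_Kx^K/D$ and $D\ge A_K$. In each block we place the remaining mass at $0$ and apply Jensen's inequality to \eqref{repr}. This gives $D\Psi(\bar x)\le\psi_K$. Convexity of $f$ gives $Df(\bar x)\le A_Kf(x^K)+(D-A_K)f(0)$.

Let $\Delta=F(x^0)-F^*$ and $I=F(x^0)-F(x^+)\in[0,\Delta]$. Adding the last two inequalities, we get $DI\ge A_K\Delta-\Phi_K$. By \eqref{main},
\begin{equation}\label{DI}
\E[DI]\ge T^2\Delta-48\Lambda\,\dist_L(x^0,X^*)^2 .
\end{equation}
On the other hand, $DI\le5T^2I+T(\nu-3T)^+\Delta$. Each $\nu_i$ is binomial with parameters $nT$ and $1/n$. Using $s^+\le2^s$, we obtain
\[
\E[(\nu-3T)^+]\le\sum_i\E[2^{\nu_i-3T}]=n\Big(1+\frac1n\Big)^{nT}8^{-T}\le n2^{-T}\le1 .
\]
As $T\ge3\bL\ge6$, it follows that $\E[DI]\le5T^2\E[I]+T^2\Delta/6$. Together with \eqref{DI}, this yields
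\[
\E[I]\ge\frac\Delta6-\frac{10\Lambda\,\dist_L(x^0,X^*)^2}{T^2},
\]
which is the claim.
\end{proof}

We now chain the stages. Let $\tilde x^0=x^0$, and let $\tilde x^{l+1}$ be the output of a stage of length $T_l$ from $\tilde x^l$. Each stage starts again from the estimates $\theta^0$. Let $k_l=n(T_0+\cdots+T_{l-1})$ be the number of iterations needed to produce $\tilde x^l$. Every stage has at least $n$ iterations. So by Lemma \ref{loops} (iii), an iteration uses at most two partial gradients and, on average, $O(\bL)$ other evaluations. Define
\[
\Delta_0=F(x^0)-F^*,\qquad \Omega=\{x:F(x)\le F(x^0)\},\qquad R=\sup_{x\in\Omega}\dist_L(x,X^*).
\]
Neither of the two schedules below depends on the problem. The second is of the type used by Fercoq and Qu \cite{FQ}.

\begin{theorem}\label{restart}
The following statements hold for all $l\ge1$.
\begin{itemize}
\item[(i)] Suppose that $R<\infty$, and let $T_l=\lceil(21/20)^l\rceil$. Then
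\[
\E[F(\tilde x^l)]-F^*\le\frac{1600\,n^2\,(10\bL^2\Delta_0+140\Lambda R^2)}{k_l^2}.
\]
\item[(ii)] Suppose that $F(x)-F^*\ge\frac\mu2\dist_L(x,X^*)^2$ on $\Omega$ for some $\mu>0$. Let $T_l$ be the largest power of two dividing $l+1$, and let $T_*=\max\{3\bL,\sqrt{240\Lambda/\mu}\}$. Then
\[
\E[F(\tilde x^l)]-F^*\le\Big(\frac{11}{12}\Big)^{\lfloor l/(2T_*)\rfloor}\Delta_0,\qquad k_l\le nl(1+\log_2l).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $e_l=\E[F(\tilde x^l)]-F^*$. No stage increases $F$, so $\tilde x^l\in\Omega$ and $e_{l+1}\le e_l\le\Delta_0$.

(i) Let $q=21/20$ and $C=10\bL^2\Delta_0+140\Lambda R^2$. We prove $e_l\le Cq^{-2l}$ for all $l\ge0$ by induction. If $q^{l-1}<3\bL$, which includes $l=0$, then $q^{2l}\le10\bL^2$ and the bound follows from $e_l\le\Delta_0$. Otherwise Lemma \ref{stage} applies to stage $l-1$, conditionally on its starting point. It gives
\[
e_l\le\frac56e_{l-1}+\frac{10\Lambda R^2}{q^{2(l-1)}}\le\Big(\frac56+\frac1{14}\Big)\frac{C}{q^{2(l-1)}}=\frac{399}{400}\,Cq^{-2l}.
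\]
Finally, $k_l\le2n(1+q+\cdots+q^{l-1})\le40nq^l$.

(ii) If $T_l\ge T_*$, then Lemma \ref{stage} and the growth condition give $e_{l+1}\le(\frac56+\frac1{12})e_l$. The interval $[T_*,2T_*)$ contains a power of two. Hence at least $\lfloor l/(2T_*)\rfloor$ of the first $l$ stages have length at least $T_*$. For each power of two $2^p\le l$, at most $l/2^p$ of the first $l$ stages have length $2^p$. This gives the bound on $k_l$.
\end{proof}

\section{Learning the sampling probabilities}\label{sampling}

In this section $\Psi=0$, $x^0=0$, and $\beta\in[0,1]$ is fixed. We show that a different probe recovers the third bound in \eqref{known}, with no logarithmic factor in the leading term of the iteration count. The method uses derivatives along dense random directions, and an exact minimization over a segment as in \cite{NGGD}. The result therefore concerns oracle calls rather than arithmetic cost.

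At a point $y$ with gradient $g$, we say that block $i$ \emph{passes} if
\[
f\Big(y-\frac1{\theta_i}U_ig_i\Big)\le f(y)-\frac{\|g_i\|^2}{2\theta_i}.
\]
By \eqref{block}, this holds whenever $\theta_i\ge L_i$. For a set $J$ of blocks, let
\[
\omega(J)=\sum_{i\in J}\theta_i^{-(1+\beta)/2}\|g_i\|^2,\qquad \omega=\omega(\{1,\ldots,n\}).
\]
The next lemma samples from these weights without computing $g$. It adapts the use of random linear measurements for norm estimation and sampling in data streams \cite{AMS,MW}.

\begin{lemma}\label{race}
With at most $4\lceil\log_2n\rceil$ directional derivatives of $f$ at $y$, one can draw a block $j$ such that $\omega\,\mathbf P(j\in J)=\omega(J)$ for every set $J$.
\end{lemma}

\begin{proof}
For a set $J$, let $\xi$ and $\xi'$ be independent centered Gaussian vectors supported on $J$, whose blocks are independent with covariance $\theta_i^{-(1+\beta)/2}I$. Then $(g^T\xi)^2+(g^T\xi')^2$ is exponentially distributed with mean $2\omega(J)$, and it is zero if $\omega(J)=0$.

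Start with all blocks. Split the current set into halves $J_1$ and $J_2$, generate this variable independently for each half, and keep the half with the larger value. If $\omega(J_1\cup J_2)>0$, then $J_1$ is kept with probability $\omega(J_1)/\omega(J_1\cup J_2)$. Repeat until one block remains. When $\omega>0$, the product of these probabilities along the path to $j$ is $\omega(\{j\})/\omega$. When $\omega=0$, any choice satisfies the claim.
\end{proof}

\noindent
{\bf ABLS with adaptive sampling}\\[4pt]
Set $z^0=x^0=0$ and $A_0=0$. Starting from $\theta^0$, double each $\theta_i$ until block $i$ passes at $x^0$. For $k=0,1,\ldots$ do the following.
\begin{itemize}
\item[1)] Let $y$ minimize $f$ on the segment $[x^k,z^k]$. Set
\[
S=S_\beta(\theta),\qquad p_i=\theta_i^{(1-\beta)/2}/S,\qquad a=\max\{\sqrt{A_k}/S,\ 1/S^2\}.
\]
\item[2)] Draw $j$ as in Lemma \ref{race}. Independently draw $i$ with probability $p_i$.
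\item[3)] Set $x^{k+1}=y-U_ig_i/\theta_i$ if block $i$ passes at $y$, and $x^{k+1}=y$ otherwise.
\item[4)] If block $j$ passes at $y$, set $A_{k+1}=A_k+a$ and $z^{k+1}=z^k-aU_ig_i/(p_i\theta_i^\beta)$. Otherwise set $A_{k+1}=A_k$, double $\theta_j$, and obtain $z^{k+1}$ by multiplying block $j$ of $z^k$ by $2^{-\beta}$.
\end{itemize}
\noindent{\bf end}

\bigskip
The initialization uses $n$ partial gradients and $O(n\Lambda)$ function values. An iteration uses two partial gradients, three function values, one segment search and $O(\log n)$ directional derivatives. The update of $z$ along block $i$ is accepted or rejected according to the test on block $j$, so an accepted update is unbiased.

\begin{theorem}\label{nonuniform}
For every $x^*\in X^*$ and every $k>n\Lambda$, the above method satisfies
\[
\E[f(x^k)]-F^*\le\frac{6\,S_\beta(L)^2\,\|x^0-x^*\|_{L^\beta}^2}{(k-n\Lambda)^2}.
\]
\end{theorem}

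\begin{proof}
As in Lemma \ref{loops} (i), we always have $\theta_i<2L_i$, and block $j$ fails in at most $n\Lambda$ iterations.

At $k=0$ we have $y=x^0$, so every block passes and $A_1=a=1/S^2$. Since $S$ never decreases, for $k\ge1$ we have $A_k\ge1/S^2$, and so $a=\sqrt{A_k}/S\le A_k$. It follows that $A_{k+1}\ge a^2S^2$ in every iteration, whatever the draws. It also follows that $\sqrt{A_k}$ grows by at least $1/((1+\sqrt2)S)$ whenever $j$ passes. Therefore
\begin{equation}\label{growth}
A_k\ge\frac{(k-n\Lambda)^2}{(1+\sqrt2)^2\,2^{1-\beta}S_\beta(L)^2}\qquad\forall k>n\Lambda .
\end{equation}

With $\theta$ denoting the estimates at the start of iteration $k$, define
\[
W_k=A_k\big(f(x^k)-F^*\big)+\frac12\|x^*-z^k\|_{\theta^\beta}^2-\frac12\|x^*\|_{\theta^\beta}^2 .
\]
Let $W'$ be $W_{k+1}$ with $f(y)$ in place of $f(x^{k+1})$. Let $G$ be the set of blocks that pass at $y$, which is determined by the past. Since $f(x^{k+1})\le f(y)$ and $A_{k+1}\ge a^2S^2$,
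\begin{equation}\label{descent}
\E_k[W_{k+1}-W']\le-a^2S^2\sum_{i\in G}p_i\frac{\|g_i\|^2}{2\theta_i}=-\frac{a^2S}2\,\omega(G).
\end{equation}

We next bound $W'-W_k$. The choice of $y$ gives $f(y)\le f(x^k)$ and $g^T(z^k-y)\ge0$. If $j$ fails, then \eqref{shrink} with $H=\theta_j^\beta$ and $H'=2^\beta H$ shows that $W'\le W_k$. If $j$ passes, we use $f(y)-F^*\le g^T(y-x^*)\le g^T(z^k-x^*)$ and expand the square to get
\[
W'-W_k\le a\,g^T(z^k-x^*)+\frac a{p_i}g_i^T(x_i^*-z_i^k)+\frac{a^2\|g_i\|^2}{2p_i^2\theta_i^\beta}.
\]
The mean of the right-hand side over $i$ is $a^2S\omega/2$. The draws $i$ and $j$ are conditionally independent, so Lemma \ref{race} gives
\[
\E_k[W']-W_k\le\frac{a^2S}2\,\omega(G).
\]
Together with \eqref{descent}, this shows that $\E[W_k]\le W_0=0$. Hence
\[
\E\big[A_k(f(x^k)-F^*)\big]\le2^{\beta-1}\|x^*\|_{L^\beta}^2 .
\]
The claim follows from \eqref{growth}, $f(x^k)\ge F^*$ and $(1+\sqrt2)^2<6$.
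\end{proof}

\section{Implementation}\label{impl}

We return to the method of Section \ref{method}. We first show that it can be run with the information about $f$ that the line search of \cite{LX} uses, namely partial gradients and function values.

Fix $\epsilon>0$, and let $\delta=\epsilon\alpha/(4n)$ in iteration $k$. Each of the numbers $c(t)$ and $P_j$ involves one term $\alpha\nabla f(y)^Tv$, where $y=y(t)$ and $v$ is $z$ with some blocks set to zero. If $m=0$, this term is zero. Otherwise, by convexity, for every $\tau>0$ it lies in the interval
\[
\Big[\alpha\frac{f(y)-f(y-\tau v)}\tau,\ \alpha\frac{f(y+\tau v)-f(y)}\tau\Big].
\]
By \eqref{global}, this interval has length at most $\alpha\tau n\kappa m$. We take $\tau=\delta/(\alpha n\hat\kappa m)$, where $\hat\kappa=1$ at the start of the run. Whenever the computed length exceeds $\delta$, we double $\hat\kappa$ and repeat the evaluation. This happens at most $\Lambda$ times in a run.

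The midpoints of these intervals give approximations $\tilde c(t)$ and $\tilde P_j$ with error at most $\delta$. In step 1) we replace the conditions $c\le m$ and $c\ge0$ by $\tilde c\le m+\delta$ and $\tilde c\ge-\delta$. In step 2) we use the $\tilde P_j$, with $\tilde P_0=0$ and $\tilde P_n=\tilde c(t)+m$. Steps 3) and 4) are unchanged, since $b_i$ and $b_j$ are obtained exactly from the two partial gradients.

\begin{theorem}\label{values}
With these changes, the first $k\ge1$ iterations of ABLS use at most $2k$ partial gradients and $O(k\bL+n\Lambda)$ values of $f$, and no other information about $f$. The error bounds of Theorems \ref{smooth} and \ref{restart} remain valid after adding $3\epsilon$ to their right-hand sides.
\end{theorem}

\begin{proof}
A bisected interval in step 1) has $\tilde c<-\delta$ at its left end and $\tilde c>m+\delta$ at its right end. So it still has $c<0$ and $c>m$ there, and the proof of Lemma \ref{loops} is unchanged. Each evaluation of a directional derivative takes at most three function values, and there are at most $\Lambda$ repetitions in a run. This gives the count.

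Each index $0<j<n$ is examined at exactly one node of the bisection tree of step 2), and that node is reached by a unique path. Hence the value $\tilde P_j$ that would be computed there is determined by the past. Since $\tilde P_j-\tilde P_{j-1}\le b_j^++2\delta$, the argument for \eqref{mass} gives
\[
\sum_{i\in G_k}b_i^+\ge(1-\rho_k)\tilde P_n^+-2n\delta .
\]
If $t=0$, then $\tilde P_n\ge m-\delta$. If $t>0$, then $t\,c(t)\le\tilde c(t)+2\delta$ and $\tilde P_n\le2m+\delta$. In both cases, the left-hand side of \eqref{key} is at most $2\rho_km+(2n+3)\delta\le2\rho_km+4n\delta$.

The proof of Lemma \ref{potential} now gives
\[
\E_k[V_{k+1}]\le V_k+4\delta=V_k+\epsilon(A_{k+1}-A_k).
\]
So the right-hand side of \eqref{main} increases by $\epsilon(A_k-A_0)$. This adds $\epsilon$ to the bound in Theorem \ref{smooth} and $\epsilon/5$ to the bound in Lemma \ref{stage}. Since $\frac{11}{12}\cdot3+\frac15\le3$, both recursions in the proof of Theorem \ref{restart} hold for $e_l-3\epsilon$.
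\end{proof}

We next consider the arithmetic cost when $f(x)=\phi(Bx)$, where $B=[B_1,\ldots,B_n]$ is a dense matrix with $M$ rows. Assume that $\phi$ and $\nabla\phi$ cost $O(M)$ operations, and that $\Psi_i$ and its proximal map cost $O(N_i)$. We store $Bx$ and, at each node $J$ of the bisection tree, the vector $\gamma\sum_{i\in J}B_iz_i$. This takes $O(Mn)$ memory, which is at most of the order of the size of $B$.

The vector $Bv$ needed for a prefix sum $P_j$ is accumulated along the path of the bisection. Thus each evaluation in steps 1) and 2) costs $O(M)$. The rescaling in step 4) leaves $\gamma z$ unchanged. So an iteration alters at most two blocks of $\gamma z$, and hence only $O(\log n)$ stored vectors. Altogether an iteration costs
\[
O\big(N+M(\max_iN_i+\bL)\big)
\]
operations, plus $O(MN_i)$ for each doubling of $\theta_i$. For scalar blocks this is $O(n+M\bL)$. It compares with $O(n+M)$ for the method of \cite{NS} with known constants, and with $O(Mn)$ for one full gradient.

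Three questions remain open. The first is whether the same rates are attainable from partial gradients alone, which would matter for very sparse data. The second is whether the level set radius in Theorem \ref{restart} (i) can be replaced by $\dist_L(x^0,X^*)$. The third is whether the estimates can be allowed to decrease within a run, rather than only between stages.

\end{document}
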